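\documentclass[a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Torsors over symmetric powers and flag varieties]{Universal torsors over symmetric powers of rational surfaces and cones over flag varieties}
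\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the blow-up of the plane at $n$ points, $4\le n\le 9$. We find all pairs $(X,m)$ for which the universal torsor over the symmetric power $S^mX$ embeds in the cone over the flag variety of type $E_n$ in the way predicted by Batyrev for del Pezzo surfaces. For a del Pezzo surface this happens exactly when $m\le n-3$, and for $m=n-3$ the embedding is unique up to the torus. Thus in degree one the cone of type $E_8$ contains the torsor over $S^5X$. For $n=9$ the embedding exists exactly when $m\le 6$ and $X$ is unnodal and is not a Halphen surface.
\end{abstract}

\maketitle

Let $\KK$ be an algebraically closed field of characteristic zero, and let $X$ be the blow-up of $\PP^2$ at distinct points $p_1,\dots,p_n$, where $4\le n\le 9$. The lattice $\Pic X$ has the usual basis $L,E_1,\dots,E_n$, and the canonical class is $K=-3L+\sum E_i$. By the \emph{degree} of a class $D$ we mean $D\cdot L$. The classes
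$$\alpha_0=L-E_1-E_2-E_3,\qquad \alpha_i=E_i-E_{i+1}\quad(1\le i\le n-1)$$
are the simple roots of a system of type $A_4$, $D_5$, $E_6$, $E_7$, $E_8$ or $E_9=E_8^{(1)}$, with Weyl group $W$. The real roots are the classes $\beta$ with $\beta^2=-2$ and $\beta\cdot K=0$; they form one $W$-orbit. For $n=9$ there are also imaginary roots, the nonzero multiples of $\delta=-K$. We call $X$ \emph{unnodal} if no real root is effective. For $n\le 8$ this means that $X$ is a del Pezzo surface of degree $9-n$.

Let $T$ be the torus with character lattice $\Pic X$. Let $\fg$ be the Kac--Moody algebra with Cartan subalgebra $\Lie T$, simple roots $\alpha_i$ and simple coroots $D\mapsto -D\cdot\alpha_i$. It is reductive with one-dimensional centre for $n\le 8$, and affine for $n=9$. Let $V$ be the irreducible $\fg$-module with lowest weight $E_n$. The weights in the orbit $WE_n$ are called \emph{extremal}; they have multiplicity one. The degree gives gradings $\fg=\bigoplus\fg_d$ and $V=\bigoplus_{d\ge0}V_d$ with finite-dimensional components. Put $\widehat V=\prod V_d$, so that $\widehat V=V$ for $n\le 8$.

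Take the invariant form on $\fg$ which induces on $\Pic X$ the negative of the intersection form. Dual homogeneous bases $u_i$, $u^i$ of $\fg$ define the operator $\Omega=\sum u_i\otimes u^i$ on $V\otimes V$, which commutes with $\fg$. The \emph{cone over the flag variety} is
$$\cY=\{x\in\widehat V:\ \Omega(x\otimes x)=x\otimes x\}.$$
For $n\le 8$ this is the affine cone over the closed orbit $G/P\subset\PP(V)$ of the simply connected group $G$ of the given type \cite{Li}. For $n=9$ these are the equations of the orbit of the lowest weight line in the basic representation \cite{PK}, \cite[\S14.12]{Kac}. The completion allows infinitely many nonzero coordinates.

For $D\in\Pic X$ the line bundle $\cO(D)^{\boxtimes m}$ on $X^m$ descends to a line bundle $D^{(m)}$ on $S^mX$, and this identifies $\Pic X$ with $\Pic S^mX$. Hence the universal torsor over $S^mX$ is the $T$-torsor
$$\cT_m=\Spec_{S^mX}\bigoplus_{D\in\Pic X}D^{(m)}.$$
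We let $T$ act so that the sections of $D^{(m)}$ are the functions $f$ with $f(tq)=D(t)f(q)$.

\begin{definition}
A $T$-equivariant locally closed embedding $x:\cT_m\to\cY$ is a \emph{Batyrev embedding} if, for every extremal weight $\ell$, there is a $(-1)$-curve on $X$ such that the divisor of the coordinate $x_\ell$ is the preimage of the prime divisor of cycles meeting this curve.
\end{definition}

For $n\le8$ let $(G/P)^{sf}$ be the set of points which are stable for the maximal torus of $G$ and whose stabilizer in this torus is the centre of $G$. Let $\cY^{sf}\subset\cY\setminus0$ be its preimage. Our result is the following.

\begin{theorem}\label{main}
Let $4\le n\le 9$ and $m\ge1$. The universal torsor over $S^mX$ has a Batyrev embedding if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $m\le n-3$;
\item[(ii)] $X$ is unnodal;
\item[(iii)] if $n=9$, then $h^0(X,-jK)=1$ for all $j\ge1$.
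\end{itemize}
All $(-1)$-curves of $X$ are then obtained from the extremal weights. If $n\le 8$, the image is a closed subvariety of $\cY^{sf}$. If $n\le 8$ and $m=n-3$, the embedding is unique up to the action of $T$.
\end{theorem}

The unnodal surfaces excluded by (iii) are the unnodal Halphen surfaces, for instance the blow-up of the base points of a general pencil of cubics; see \cite[\S2]{CD}. So the condition of general position which suffices for $n\le8$ does not suffice for $n=9$, even when $m=1$. We do not know whether the torsor over $S^{n-3}X$ embeds for very general $X$ with $n\ge10$.

\begin{remark}
The case $m=1$, $n\le8$ is Batyrev's conjecture (see \cite{BP}). It was proved by Skorobogatov for $n=4$, by Popov for $n=5$, by Derenthal \cite{De} for $n=6,7$, and uniformly for $n\le7$ by Serganova and Skorobogatov \cite{SS1}, where the history can be found. For $n=8$ it was proved by Zhgoon \cite{Zh} for sufficiently general surfaces and by Serganova and Skorobogatov \cite{SS3} for all del Pezzo surfaces.

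The closest earlier result for $m>1$ is in \cite[\S3]{SS2}. There it is shown, for $n\le7$, that the coordinatewise product of $n-3$ copies of the torsor lies in the cone after a rescaling of coordinates, and a uniqueness property is established. A product of two copies also underlies the spinor embedding of Sturmfels and Velasco \cite{SV}. Theorem \ref{main} carries this phenomenon to $E_8$ and $E_9$, identifies the product with the torsor over the symmetric power, and gives the exact conditions for it. In the Appendix we deduce that the description of torsors as intersections of rescaled cones, given in \cite{SS2} for $n\le7$, holds in degree one. The $G$-bundle on $X$ induced from the universal torsor, which is implicit below, was studied by Friedman and Morgan \cite{FM}.
\end{remark}

The proofs in \cite{SS1,Zh,SS3} add one point of the plane at a time. We keep $X$ fixed and argue by induction on the degree. The equations of the divisors $E_i$ give a map $\sigma:\cT_{n-3}\to V_0\setminus0$, and we lift it to the cone. The choices and the obstructions lie in the cohomology of vector bundles on $S^{n-3}X$. In degree one the space of choices is dual to $H^2(\PP^2,\cO(-3))$, where $\PP^2$ is the plane of lines. In higher degrees the obstructions vanish. The quadrics attached to the conic bundles then force all extremal coordinates to be nonzero, and they also give the bound on $m$. Smaller powers are obtained by fixing some of the points, as in the diagram below. On a Halphen surface the elliptic fibration produces an element of the completed loop algebra which annihilates the map, and this makes almost all extremal coordinates vanish.
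$$
\xymatrix{
\cT_1\ar[r]\ar[d] & \cT_m\ar[r]\ar[d] & \cT_{n-3}\ar[r]^{x}\ar[d]\ar[dr]^{\sigma} & \cY\ar[d]\\
X\ar[r] & S^mX\ar[r] & S^{n-3}X & V_0
}
$$

\medskip
\textbf{Further notation.} We put $L_{ij}=L-E_i-E_j$ and $E_I=\sum_{i\in I}E_i$. The components of $x\in\widehat V$ of weight $\mu$ and of degree $d$ are denoted by $x_\mu$ and $x_d$. We fix a basis vector in every extremal weight space and write $v$ for the one of weight $E_n$. For a vector space $A$, the space $S^mA$ consists of symmetric tensors, so that its dual is $H^0(\PP(A),\cO(m))$.

Suppose that $X$ is unnodal. Then for every $w\in W$ the classes $wE_1,\dots,wE_n$ are represented by disjoint $(-1)$-curves, which the system $|wL|$ contracts to points of a plane, and every $(-1)$-curve arises in this way \cite{Na}. We fix an equation $s_\ell\in H^0(X,\ell)$ of each of these curves. The extremal coordinates of an equivariant morphism $x:\cT_m\to\cY$ are then
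$$x_\ell=c_\ell\, s_\ell^{\otimes m},\qquad c_\ell\in\KK,$$
and the condition on their divisors says that all $c_\ell$ are nonzero.

Finally, let $y\in\cT_1$. Adding the image of $y$ to a cycle gives a map $S^{m-1}X\to S^mX$. It is covered by an equivariant map $\cT_{m-1}\to\cT_m$, which pulls $s^{\otimes m}$ back to $s(y)s^{\otimes(m-1)}$. We refer to composition with this map as \emph{specialization at $y$}.

\section{The geometry of the cone near the subspace $V_0$}

\begin{lemma}\label{weights}
\begin{itemize}
\item[(a)] Every weight $\mu$ of $V$ satisfies $\mu\cdot K=-1$ and $\mu^2\ge-1$. The weights of $V_0$ are the $E_i$, and the weights of $V_1$ are the $L_{ij}$.
\item[(b)] Every weight $\mu\ne E_n$ satisfies $\mu\cdot E_n\ge0$.
\item[(c)] For $d\ge1$ the annihilator of $v$ in $\fg_d$ is the sum of the root spaces $\fg_\beta\subset\fg_d$ with $\beta\cdot E_n=0$.
\end{itemize}
\end{lemma}

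\begin{proof}
(a) The roots are orthogonal to $K$, and the inequality is \cite[Prop.~11.4]{Kac}. In degrees $0$ and $1$ the listed classes are the only solutions, and they are extremal weights.

(b) The vector $v$ is killed by all simple root vectors except that of $\alpha_{n-1}$. So $\mu=E_n+\sum k_i\alpha_i$ with $k_{n-1}\ge1$, and $\mu\cdot E_n=k_{n-1}-1$.

(c) If $\beta\cdot E_n=0$, then $E_n+\beta$ is not a weight by (b). Otherwise, let $0\ne e\in\fg_\beta$ and choose $f\in\fg_{-\beta}$ with $(e,f)=1$. Then $fev=-[e,f]v=(\beta\cdot E_n)v\ne0$.
\end{proof}

The algebra $\fg_0$ is the Lie algebra of the group $M=GL(V_0)\times\KK^\times$ with maximal torus $T$. The second factor acts in degree $d$ by $t^d$. The cone $\cY$ contains $v$, and it is stable under $M$ and under the group $U=\exp\prod_{d\ge1}\fg_d$. In particular $\cY$ contains $UV_0$.

\begin{lemma}\label{tangent}
Let $x$ be a point of $\cY$ over an extension of $\KK$, with $x_0\ne0$. Let $y=\xi x$ with $\xi\in\prod_{j\ge j_0}\fg_j$ for some $j_0\in\ZZ$, or let $y=x'-x$ with $x'\in\cY$. If $d\ge1$ and $y$ vanishes in degrees less than $d$, then $y_d\in\fg_dx_0$.
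\end{lemma}

\begin{proof}
The operator $\Omega-1$ kills $\xi(x\otimes x)$ and $x'\otimes x'-x\otimes x$. Taking the component of degree $d$, we get in both cases
$$(\Omega-1)(x_0\otimes y_d+y_d\otimes x_0)=0.$$
Using $M$ we may assume that $x_0=v$. Project the equation to $v\otimes V_\mu$, where $\mu$ has degree $d$. The first summand contributes $-(E_n\cdot\mu+1)\,v\otimes y_\mu$, and the second contributes an element of $v\otimes\fg_dv$. The coefficient is nonzero by Lemma \ref{weights}(b).
\end{proof}

A class in the orbit $W(L-E_1)$ will be called a \emph{conic class}.

\begin{lemma}\label{conic}
A conic class $F$ has exactly $n-1$ decompositions $F=\ell_j+\ell_j'$ into an unordered pair of weights of $V$, and these weights are extremal. For every $i$ the cone $\cY$ satisfies an equation
$$\sum_{j=1}^{n-1}\lambda_j\,x_{\ell_j}x_{\ell_j'}=0\qquad\text{with }\lambda_i\ne0.$$
\end{lemma}

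\begin{proof}
By Lemma \ref{weights}(a), the decompositions of $L-E_1$ are $E_j+L_{1j}$, $j\ge2$. The first assertion follows by $W$-invariance. Now take the component of $(\Omega-1)(x\otimes x)=0$ in $V_{\ell_i}\otimes V_{\ell_i'}$. It has the stated form. The term $x_{\ell_i}\otimes x_{\ell_i'}$ enters with coefficient $-\ell_i\cdot\ell_i'-1=-2$. The term $x_{\ell_i'}\otimes x_{\ell_i}$ does not enter, since $\ell_i-\ell_i'$ has square $-4$ and is not a root.
\end{proof}

\section{The lifting of sections over the symmetric power}

In this section $X$ is unnodal, $1\le m<n$ and $Z=S^mX$. The cohomology of $D^{(m)}$ is the part of the cohomology of $\cO(D)^{\boxtimes m}$ invariant under permutations. So the K\"unneth formula gives the following.

\begin{lemma}\label{kunneth}
We have $H^0(Z,D^{(m)})=S^mH^0(X,D)$. If $D$ has no higher cohomology, then neither has $D^{(m)}$. If $H^0(X,D)=0$, then $H^i(Z,D^{(m)})=0$ for $i<m$.\qed
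\end{lemma}

A $T$-module $A=\bigoplus A_\mu$ defines the vector bundle $\bigoplus A_\mu\otimes\mu^{(m)}$ on $Z$, whose sections are the equivariant maps $\cT_m\to A$. Let $\cG_d$ and $\cV_d$ be the bundles defined by $\fg_d$ and $V_d$. We write $\mathcal F(D)$ for $\mathcal F\otimes D^{(m)}$. The bundle $\cE=\cV_0=\bigoplus E_i^{(m)}$ has the section
$$\sigma=(s_{E_1}^{\otimes m},\dots,s_{E_n}^{\otimes m}).$$
It vanishes nowhere, because $m<n$ points cannot meet $n$ disjoint curves. Put $\cQ=\cE/\cO\sigma$.

The group $M$ is transitive on $V_0\setminus0$. Therefore the map $\cG_d\to\cV_d$, $\xi\mapsto\xi\sigma$, has constant rank. For $d\ge1$ we obtain an exact sequence of vector bundles
\begin{equation}\label{seq}
0\longrightarrow\cK_d\longrightarrow\cG_d\longrightarrow\cN_d\longrightarrow0,
\end{equation}
where $\cN_d$ is a subbundle of $\cV_d$.

\begin{lemma}\label{kernels}
We have $\cK_1\cong(\Lambda^3\cQ^*)(L)$ and $\cK_2\cong(\Lambda^6\cQ^*)(2L)$. If $n=9$, then $\cK_3\cong\cQ^*(\delta)$. All other $\cK_d$ are zero.
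\end{lemma}

\begin{proof}
The bundle $\cK_d$ is obtained, by pulling back along $\sigma$, from an $M$-equivariant bundle on $V_0\setminus0$. The latter is determined by its fibre at $v$, as a module over the stabilizer of $v$. By Lemma \ref{weights}(c) the weights of this fibre are the roots of degree $d$ involving only the first $n-1\le8$ points. These are the classes $L-E_I$ with $|I|=3$, the classes $2L-E_I$ with $|I|=6$, and, for $n=9$, the classes $3L-E_1-\dots-E_8-E_i$ with $i\le8$.

Put $Q=V_0/\KK v$. As a $GL_{n-1}$-module the fibre is therefore $\Lambda^3Q^*$, $\Lambda^6Q^*$ or $Q^*\otimes\Lambda^8Q^*$. It is irreducible or zero, so the unipotent radical of the stabilizer acts trivially. It remains to note that $\det\cQ=\det\cE=(\sum E_i)^{(m)}$.
\end{proof}

\begin{proposition}\label{lift}
Suppose that $H^1(Z,\cN_d)=0$ for all $d\ge2$. Then for every $z\in H^0(Z,\cN_1)$ there is an equivariant morphism $x:\cT_m\to\cY$ with $x_0=\sigma$ and $x_1=z$.
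\end{proposition}

\begin{proof}
Cover $Z$ by affine open sets $O_a$. On $O_a$ lift $z$ to a section $\xi_a$ of $\cG_1$, and put $u_a=\exp\xi_a$. This is a section of the sheaf of groups $\exp\prod_{j\ge1}\cG_j$. The sections $u_a\sigma$ agree on the overlaps in degrees $0$ and $1$.

Suppose that they agree in degrees less than $d$, where $d\ge2$. On $O_a\cap O_b$ write
$$u_b^{-1}u_a=\cdots\exp(\zeta_2)\exp(\zeta_1),\qquad\zeta_j\in\cG_j.$$
This element fixes $\sigma$ in degrees less than $d$, so we find successively that $\zeta_1\sigma=\dots=\zeta_{d-1}\sigma=0$. Hence $(u_a\sigma)_d-(u_b\sigma)_d=\zeta_d\sigma$, and these differences form a cocycle with values in $\cN_d$. By assumption it equals $\theta_a\sigma-\theta_b\sigma$ for some $\theta_a\in\cG_d(O_a)$. After replacing $u_a$ by $\exp(-\theta_a)u_a$, the sections agree in degree $d$ as well, and nothing changes in lower degrees.

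In the limit the sections $u_a\sigma$ glue to an equivariant morphism with values in $UV_0\subset\cY$.
\end{proof}

\begin{proposition}\label{cohomology}
Let $m=n-3$, and let $X$ satisfy {\rm(ii)} and {\rm(iii)}. Then $H^1(Z,\cN_d)=0$ for all $d\ge1$, and $\dim H^0(Z,\cN_1)=1$. If $n\le8$, then $H^0(Z,\cN_d)=0$ for $d\ge2$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} A class of positive degree has $H^2=0$ by Serre duality. A real root has $\chi=0$ and, by (ii), $h^0=0$. The class $j\delta$ with $j\ge1$ has $\chi=1$ and, by (iii), $h^0=1$. By Lemma \ref{kunneth} the bundles $\cG_d$, $d\ge1$, have no higher cohomology, and they have no sections if $d=1$ or $n\le8$. By \eqref{seq} we get $H^1(\cN_d)\cong H^2(\cK_d)$, and also $H^0(\cN_d)\cong H^1(\cK_d)$ if $d=1$ or $n\le8$.

\textbf{Step 2.} Let $(d,r)$ be $(1,3)$ or $(2,6)$. We may assume that $r<n$, since otherwise $\cK_d=0$. Contraction with $\sigma$ gives the exact Koszul complex
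$$0\to\cK_d\to(\Lambda^r\cE^*)(dL)\to\dots\to\cE^*(dL)\to\cO(dL)\to0,$$
in which $(\Lambda^q\cE^*)(dL)=\bigoplus_{|I|=q}(dL-E_I)^{(m)}$.

The space $A=H^0(X,dL)$ has dimension $r$. Let $A_I\subset A$ consist of the forms vanishing at the points $p_i$, $i\in I$. Since $X$ is unnodal, any $r$ of the points impose independent conditions on $A$. So for $|I|\le r$ the class $dL-E_I$ has no higher cohomology, and its space of sections is $A_I$. By Lemma \ref{kunneth}, $H^i(Z,\cK_d)$ is the homology at $|I|=r-i$ of the complex with terms $\bigoplus_{|I|=q}S^mA_I$, whose differentials are the alternating sums of inclusions.

The $n$ hyperplanes $\PP(A_i)$ form a simple normal crossing divisor in $\PP(A)=\PP^{r-1}$. Hence there is an exact sequence
$$0\to\cO(m-n)\to\cO(m)\to\bigoplus_i\cO_{\PP(A_i)}(m)\to\bigoplus_{i<j}\cO_{\PP(A_{ij})}(m)\to\cdots.$$
The terms after the first have no higher cohomology, and their global sections form the dual of the complex above. Therefore
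\begin{equation}\label{dual}
H^i(Z,\cK_d)^*\cong H^{r-i}(\PP^{r-1},\cO(m-n)).
\end{equation}
Since $m-n=-3$, the only cohomology of $\cK_1$ is $H^1\cong\KK$, and $\cK_2$ has no cohomology.

\textbf{Step 3.} For $n=9$ it remains to consider the sequence
$$0\to\cK_3\to\bigoplus_i(\delta-E_i)^{(6)}\to\delta^{(6)}\to0.$$
The class $\delta-E_i$ is not effective, because $\delta-E_i+E_j$ is a real root for $j\neq i$. By Lemma \ref{kunneth} the middle term has $H^2=0$ and the last term has $H^1=0$. Thus $H^2(Z,\cK_3)=0$.
\end{proof}

\section{The obstruction for Halphen surfaces in the case of type $E_9$}

In this section $n=9$ and $X$ is unnodal. A cubic through the nine points is integral, since no three of them are collinear and no six lie on a conic. It is smooth at each $p_i$, since $\delta-E_i$ is not effective. So its proper transform $C$ is an integral curve of class $\delta$ and arithmetic genus one. Let $s_\delta$ be its equation.

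\begin{lemma}\label{point}
There is a point of $X$ which lies on no $(-1)$-curve.
\end{lemma}

\begin{proof}
Every $(-1)$-curve meets $C$ in one smooth point, whose class lies in the finitely generated image of $\Pic X\to\Pic C$. The smooth points of $C$ form a coset of $\Pic^0C$. This group is nontrivial and divisible, so it is not finitely generated.
\end{proof}

\begin{proposition}\label{halphen}
Suppose that $h^0(X,r\delta)\ge2$ for some $r\ge1$. Let $x:\cT_1\to\cY$ be an equivariant morphism with $x_{E_i}\ne0$ for all $i$. Then only finitely many extremal coordinates of $x$ are nonzero.
\end{proposition}

\begin{proof}
Acting by $T$ we may assume that $x_0=\sigma$.

\textbf{Step 1.} Take $r$ minimal. Then some member of $|r\delta|$ does not contain $C$, and so is disjoint from $C$. Together with $rC$ it spans a pencil without base points. The Stein factorization is a fibration $X\to B$ which contracts $C$ and whose fibre class is proportional to $\delta$. Let $\Phi$ be its generic fibre. It is a proper integral curve over the field $\mathbb F=\KK(B)$, and $H^0(\Phi,\cO)=\mathbb F$.

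An irreducible curve $\Gamma$ in a closed fibre lies in $K^\perp$. By adjunction $\Gamma^2$ is even and at least $-2$, and $\Gamma^2\ne-2$ because $X$ is unnodal. The lattice $K^\perp/\ZZ\delta$ is negative definite, so $\Gamma\in\ZZ\delta$. A class $D\in K^\perp$ restricts to a line bundle of degree zero on $\Phi$. If this bundle has a nonzero section, it is trivial, and $D$ is a combination of curves in the fibres. Thus
\begin{equation}\label{vertical}
H^0(\Phi,D)=0\qquad\text{for }D\in K^\perp\setminus\ZZ\delta,
\end{equation}
while $H^0(\Phi,j\delta)=\mathbb F s_\delta^j$ for all $j\in\ZZ$.

\textbf{Step 2.} Fix a real root $\alpha$ and nonzero vectors $e_j\in\fg_{\alpha+j\delta}$, $j\in\ZZ$. Each $y^{(j)}=s_\delta^j\,e_jx$ is a section over $\Phi$ of the same sheaf $\prod_d\cV_d(-\alpha)$. It vanishes in degrees less than that of $\alpha+j\delta$. We claim that there is a relation
\begin{equation}\label{relation}
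\sum_{j\ge j_0}a_jy^{(j)}=0,\qquad a_j\in\mathbb F,\quad a_{j_0}\ne0,
\end{equation}
where the sum may be infinite.

The space $\bigoplus_{d\le3}H^0(\Phi,\cV_d(-\alpha))$ has finite dimension over $\mathbb F$. So there is a nontrivial finite combination $y$ of the $y^{(j)}$, involving only roots $\alpha+j\delta$ of negative degree, which vanishes in degrees at most $3$. Suppose that the first nonzero component of $y$ has degree $d\ge4$. By Lemma \ref{tangent} it is a section of $\cN_d(-\alpha)$ over $\Phi$, and $\cN_d\cong\cG_d$ by Lemma \ref{kernels}. By \eqref{vertical}, $d$ is the degree of some $\alpha+j\delta$, and $y_d=a\,s_\delta^je_j\sigma$ with $a\in\mathbb F$. Then $y-ay^{(j)}$ vanishes in degree $d$ as well. Repeating this step gives \eqref{relation}, since the coefficients chosen at the start are never changed.

\textbf{Step 3.} Let $\ell$ be an extremal weight with $\ell\cdot(\alpha+j_0\delta)>0$. For $i>0$ the class $\ell-i\delta$ has square $-1-2i$, so it is not a weight by Lemma \ref{weights}(a). Hence the component of \eqref{relation} of weight $\ell+\alpha+j_0\delta$ reads
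$$a_{j_0}s_\delta^{j_0}\,e_{j_0}x_\ell=0.$$
The weight $\ell$ is negative on the coroot of $\alpha+j_0\delta$, so $e_{j_0}$ is injective on $V_\ell$. Thus $x_\ell$ vanishes on $\Phi$, and therefore on $X$.

We have shown that $\ell\cdot\alpha\le-j_0$ whenever $x_\ell\ne0$. Taking $\alpha=\pm\alpha_0,\dots,\pm\alpha_8$, we see that these $\ell$ lie in finitely many cosets of $\ZZ\delta$. Each such coset contains only one class of square $-1$.
\end{proof}

\section{The embedding of the torsor over $S^mX$ in the cone}

\begin{lemma}\label{spread}
Let $X$ be unnodal, and let $x:\cT_m\to\cY$ be an equivariant morphism. Suppose that $c_{E_i}\ne0$ for all $i$ and that $c_{L_{ij}}\ne0$ for at least one pair $i,j$. Then $m\le n-3$. If $m=n-3$, then $c_\ell\ne0$ for all extremal weights $\ell$.
\end{lemma}

\begin{proof}
Let $F=\ell_j+\ell_j'$ be a conic class. The $n-1$ sections $f_j=s_{\ell_j}s_{\ell_j'}$ define the singular fibres of a conic bundle. They are pairwise nonproportional vectors of the two-dimensional space $H^0(X,F)$. By the Vandermonde determinant, a nontrivial linear relation between the tensors $f_j^{\otimes m}$ has at least $m+2$ nonzero terms. If $c_{\ell_i}c_{\ell_i'}\ne0$ for some $i$, Lemma \ref{conic} gives a nontrivial relation
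\begin{equation}\label{powers}
\sum_{j=1}^{n-1}\lambda_jc_{\ell_j}c_{\ell_j'}f_j^{\otimes m}=0.
\end{equation}
Then $m+2\le n-1$, and in the case of equality all products $c_{\ell_j}c_{\ell_j'}$ are nonzero. Applied to $L-E_i=E_j+L_{ij}$, this proves the first assertion.

Let $m=n-3$. Call $w\in W$ \emph{good} if all $c_{wE_i}$ are nonzero and $c_{wL_{ij}}\ne0$ for some pair $i,j$. For such $w$ the class $w(L-E_i)$ shows that $c_{wL_{ih}}\ne0$ for all $h\neq i$. The classes $w(L-E_h)$ then show that the same holds for every pair.

The reflections in $\alpha_1,\dots,\alpha_{n-1}$ permute the indices. The reflection in $\alpha_0$ exchanges $E_1,E_2,E_3$ with $L_{23},L_{13},L_{12}$ and fixes the other $E_i$. So the set of good elements is stable under right multiplication by simple reflections. It contains $1$, hence it equals $W$.
\end{proof}

\begin{proposition}\label{embedding}
Let $X$ be unnodal and $m\le n-3$. An equivariant morphism $x:\cT_m\to\cY$ with all $c_\ell\ne0$ is a locally closed embedding. For $n\le8$ it is a closed embedding in $\cY^{sf}$.
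\end{proposition}

\begin{proof}
\textbf{Step 1.} If $D$ is a conic class or lies in $WL$, then $S^mH^0(X,D)$ is spanned by monomials in the $x_\ell$. Indeed, for a conic class it is spanned by the $n-1>m$ tensors $f_j^{\otimes m}$. For $D=L$ the monomial $x_{E_i}x_{E_j}x_{L_{ij}}$ is a nonzero multiple of $l_{ij}^{\otimes m}$, where $l_{ij}$ is the equation of the line $p_ip_j$. Consider a form of degree $m$ on the dual plane which vanishes at all $l_{ij}$. It has $n-1>m$ zeros on each of the $n$ lines dual to the points $p_i$. So it vanishes on these $n>m$ lines and is zero. The same argument applies to $wL$.

\textbf{Step 2.} Consider the contractions $\pi:X\to\PP^2$ given by $L$ and by the classes $2L-E_I$, $|I|=3$. Every point $q\in X$ lies outside the exceptional locus of one of them. This is clear if $q$ lies on no $E_i$. If $q\in E_i$, then $q$ lies on at most one curve $L_{ij}$. As $n\ge4$, we can choose $I=\{i,j,h\}$ with $q\notin L_{ij}\cup L_{ih}$, and the remaining contracted curves are disjoint from $E_i$.

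We claim that the product of the maps $S^m\pi:S^mX\to S^m\PP^2$ is a closed embedding. Let $\zeta=\sum m_qq$ be a cycle. If $\pi$ is chosen for $q$ as above, then $m_q$ is the multiplicity of $\pi(q)$ in $\pi_*\zeta$. So the product is injective. The completed local ring of $S^mX$ at $\zeta$ is the completed tensor product of those of $S^{m_q}X$ at $m_qq$. The factor corresponding to $q$ lies in the image of the completed local ring of $S^m\PP^2$ at $\pi_*\zeta$. So the product is also unramified. Since it is proper, the claim follows.

\textbf{Step 3.} Let $\mathcal D$ consist of the classes $L$, $L-E_i$ and $2L-E_I$, $|I|=3$. They have no base points, so evaluation gives a morphism
$$\varphi:\cT_m\longrightarrow\prod_{D\in\mathcal D}\bigl(H^0(S^mX,D^{(m)})^*\setminus0\bigr).$$
In characteristic zero the complete linear system of $\cO(1)^{(m)}$, which assigns to a cycle its Chow form, is a closed embedding of $S^m\PP^2$ \cite[Ch.~4, Thm.~2.2]{GKZ}. By Step 2, $\varphi$ covers a closed embedding of $S^mX$ in a product of projective spaces. Moreover, $\mathcal D$ generates $\Pic X$, so the homomorphism of structure groups $T\to(\KK^\times)^{\mathcal D}$ is a closed embedding. Hence $\varphi$ is a closed embedding. By Step 1, $\varphi$ is the composition of $x$ with a polynomial map. So $x$ is a locally closed embedding, and finitely many coordinates suffice for this.

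\textbf{Step 4.} Let $n\le8$ and fix a point of $\cT_m$. By Step 1, for every $w$ some monomial of weight $wL$ is nonzero at this point. So the convex cone spanned by the weights of the nonzero coordinates contains $WL$. This finite orbit spans $\Pic X\otimes\mathbb Q$, and its sum is a positive multiple of $-K$. Hence $-K$ is an interior point of the convex cone. This is the Hilbert--Mumford criterion of stability for the maximal torus of $G$.

The torus $T$ acts freely on the image, which therefore lies in $\cY^{sf}$. It is closed there, being the preimage of the image of the projective variety $S^mX$ in the geometric quotient $\cY^{sf}/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
When $X$ is unnodal we fix a point $y\in\cT_1$ at which all $s_\ell$ are nonzero. It exists for $n\le8$ because there are finitely many $(-1)$-curves, and for $n=9$ by Lemma \ref{point}. Specialization at $y$ preserves the property that all $c_\ell$ are nonzero.

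\emph{Sufficiency.} Assume (i)--(iii). By Propositions \ref{lift} and \ref{cohomology} there is an equivariant morphism $x:\cT_{n-3}\to\cY$ with $x_0=\sigma$ and $x_1\ne0$. By Lemma \ref{weights}(a) some $c_{L_{ij}}$ is nonzero. By Lemma \ref{spread} all $c_\ell$ are nonzero. Specialize $n-3-m$ times at $y$ and apply Proposition \ref{embedding}. This gives a Batyrev embedding, and also the assertion about $\cY^{sf}$. All $(-1)$-curves occur, since their classes are extremal weights.

\emph{Necessity.} Let $x$ be a Batyrev embedding. Comparing the classes of divisors, we see that every extremal weight is the class of a $(-1)$-curve. Every real root $\beta$ is conjugate to $\alpha_1$, so $\beta=\ell'-\ell$ with $\ell,\ell'$ extremal. If $\beta$ were effective, the class $\ell'$ would contain a reducible divisor, which is impossible. This proves (ii). Now (i) follows from Lemma \ref{spread}. If (iii) fails, then $h^0(X,r\delta)\ge2$ for some $r$. Specializing $m-1$ times at $y$, we obtain a morphism $\cT_1\to\cY$ whose infinitely many extremal coordinates are all nonzero. This contradicts Proposition \ref{halphen}.

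\emph{Uniqueness.} Let $n\le8$, and let $x,x'$ be Batyrev embeddings of $\cT_{n-3}$. Acting by $T$ we arrange that $x_0=x_0'=\sigma$. Lemma \ref{tangent}, applied to $x-\sigma$ and $x'-\sigma$, shows that $x_1$ and $x_1'$ are sections of $\cN_1$. They are nonzero, and they are proportional by Proposition \ref{cohomology}. Acting by the second factor of $M$ we arrange that $x_1=x_1'$. If $x\ne x'$, then by Lemma \ref{tangent} the first nonzero component of $x'-x$ is a section of some $\cN_d$ with $d\ge2$. This contradicts Proposition \ref{cohomology}.
\end{proof}

\section{Appendix}

We give two consequences for del Pezzo surfaces, so now $n\le8$. Let $S=(\KK^\times)^{WE_n}$. Let $\cT^\times\subset S$ be the set of vectors $(s_\ell(q))$, $q\in\cT_1$, with no zero entry. Let $\cY^\times\subset S$ be the set of vectors of extremal coordinates of points of $\cY$ with no zero entry. For $n\le7$ the next statement is due to Serganova and Skorobogatov \cite[\S2]{SS2}, who also derive it from the conic relations.

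\begin{corollary}
For every del Pezzo surface of degree $9-n$, including degree one, there are $z_1,\dots,z_{n-3}\in S$ such that $\cT^\times=\bigcap_iz_i^{-1}\cY^\times$ as sets.
\end{corollary}

\begin{proof}
Let $c_\ell$ be the constants of a Batyrev embedding of $\cT_{n-3}$. For $y=(y_1,\dots,y_{n-4})\in(\cT^\times)^{n-4}$ put $z(y)=(c_\ell)\cdot y_1\cdots y_{n-4}\in S$. Specialization shows that $z(y)\cT^\times\subset\cY^\times$.

For each conic class fix a relation \eqref{powers}; all its coefficients are nonzero. Every $u\in z(y)^{-1}\cY^\times$ satisfies
$$\sum_j\rho_j(y)\,u_{\ell_j}u_{\ell_j'}=0,\qquad\rho_j(y)=\lambda_jc_{\ell_j}c_{\ell_j'}\prod_af_j(y_a).$$
Taking $u\in\cT^\times$, we see that $\rho(y)$ is a linear relation between the $f_j$. As $y$ varies, the vectors $\rho(y)$ span a space of dimension $n-3$, the dimension of the space of binary forms of degree $n-4$. So they span all such relations. There are finitely many conic classes. Hence $n-3$ general tuples $y$ give a basis of relations for all of them at once. Let $z_i$ be the corresponding elements of $S$.

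Let $u$ lie in the intersection. For every conic class the products $u_{\ell_j}u_{\ell_j'}$ satisfy all linear relations between the $f_j$, so any two of them determine the others. Acting by $T$ we may assume that all $u_{E_i}=1$. The points of $\cT_1$ with all $s_{E_i}=1$ are the nonzero vectors of $\KK^3$ not lying over any $p_i$, and on them $s_{L_{ij}}$ is a linear form $l_{ij}$.

Choose $q\in\KK^3$ with $l_{ij}(q)=u_{L_{ij}}$ for $i,j\le3$. The classes $L-E_i$ with $i\le3$ extend this equality to all pairs with $i\le3$, and the remaining classes $L-E_j$ extend it to all pairs. In particular $q$ lies on none of the lines and defines a point of $\cT_1$. We repeat this argument after each simple reflection, as in Lemma \ref{spread}, and obtain $s_\ell(q)=u_\ell$ for all $\ell$.
\end{proof}

The quasi-projective variety $Y=\cY^{sf}/T$ and the action of $W$ on it are defined over $\mathbb Q$. The following statement needs no rational point on the surface.

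\begin{corollary}
Let $X$ be a del Pezzo surface of degree $9-n\le5$ over a field $k$ of characteristic zero. Let $\gamma:\Gal(\bar k/k)\to W$ describe the Galois action on $\Pic X_{\bar k}$. Then $S^{n-3}X$ is isomorphic over $k$ to a closed subvariety of the twist of $Y$ by $\gamma$.
\end{corollary}

\begin{proof}
By the uniqueness in Theorem \ref{main}, each choice of the basis $L,E_1,\dots,E_n$ determines a closed embedding $S^{n-3}X_{\bar k}\to Y_{\bar k}$. By uniqueness again, changing the basis by an element of $W$ changes the embedding by the corresponding automorphism of $Y$, and the Galois conjugate of the embedding is the embedding attached to the conjugate basis. So the embedding commutes with the Galois action twisted by $\gamma$, and it descends to $k$.
\end{proof}

\begin{thebibliography}{GKZ}

\bibitem[BP]{BP} V.~V.~Batyrev, O.~N.~Popov, \emph{The Cox ring of a del Pezzo surface}, in: Arithmetic of higher-dimensional algebraic varieties, Progr. Math. 226, Birkh\"auser, 2004, 85--103.

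\bibitem[CD]{CD} S.~Cantat, I.~Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. 25 (2012), 863--905.

\bibitem[De]{De} U.~Derenthal, \emph{Universal torsors of del Pezzo surfaces and homogeneous spaces}, Adv. Math. 213 (2007), 849--864.

\bibitem[FM]{FM} R.~Friedman, J.~W.~Morgan, \emph{Exceptional groups and del Pezzo surfaces}, Contemp. Math. 312 (2002), 101--116.

\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Ka]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Li]{Li} W.~Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. 84 (1982), 605--608.

\bibitem[Na]{Na} M.~Nagata, \emph{On rational surfaces, II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 33 (1960), 271--293.

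\bibitem[PK]{PK} D.~H.~Peterson, V.~G.~Kac, \emph{Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. USA 80 (1983), 1778--1782.

\bibitem[SS1]{SS1} V.~V.~Serganova, A.~N.~Skorobogatov, \emph{Del Pezzo surfaces and representation theory}, Algebra Number Theory 1 (2007), 393--419.

\bibitem[SS2]{SS2} V.~V.~Serganova, A.~N.~Skorobogatov, \emph{On the equations for universal torsors over del Pezzo surfaces}, J. Inst. Math. Jussieu 9 (2010), 203--223; arXiv:0806.0089.

\bibitem[SS3]{SS3} V.~V.~Serganova, A.~N.~Skorobogatov, \emph{Adjoint representation of $E_8$ and del Pezzo surfaces of degree $1$}, Ann. Inst. Fourier 61 (2011), 2337--2360; arXiv:1005.1272.

\bibitem[SV]{SV} B.~Sturmfels, M.~Velasco, \emph{Blow-ups of $\PP^{n-3}$ at $n$ points and spinor varieties}, J. Commut. Algebra 2 (2010), 223--244.

\bibitem[Zh]{Zh} V.~S.~Zhgoon, \emph{On embeddings of universal torsors over del Pezzo surfaces in cones over flag varieties}, Izv. Math. 74 (2010), 883--923; arXiv:1003.2495.

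\end{thebibliography}

\end{document}
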